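# The Running Cosmological Collider Signal at Arbitrary Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large-field inflation the mass of a heavy field can change by a factor of order one across the observable scales. We derive the resulting squeezed bispectrum of quasi-single-field inflation, allowing both the mass and the mixing to run and the mixing to have any strength. The errors are controlled uniformly in the momentum ratio. An exact identity for the soft mode gives the envelope of the signal in closed form, including the first correction in the running. For a running mass, the envelope and the frequency obey a relation with no free parameter, and the change in frequency bounds the inflaton excursion from below.

**Introduction.** A field with mass of order the Hubble scale $H$ leaves oscillations in the squeezed bispectrum [1,2]. Reece, Wang and Xianyu [3] observed that a direct coupling to the inflaton makes this mass run at a rate $\gamma\sim\sqrt{2\epsilon}$ per $e$-fold, so that the signal can reveal a large field excursion. They computed examples numerically at strong mixing. Their analytical argument was an estimate at weak mixing, in which the constant-mass signal is evaluated with the mass at the resonance time of the hard modes.

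Later work has gone in two directions. The first keeps the running and expands in the mixing. Aoki, Noumi, Sano and Yamaguchi [4] solved the single-exchange diagram with the squared mass linearized in conformal time around horizon exit of the exchanged mode, and found a scale-dependent Boltzmann factor. Jazayeri, Tong and Zhu [5] derived integro-differential equations for general masses and solved them to first order in a mass modulation. Aoki and Yamaguchi [6] obtained the WKB propagation phase, leaving the amplitude and the matching phase undetermined. See also [7], and [8] for numerical results with time-dependent mixing.

The second direction treats the mixing exactly and keeps all parameters constant [9–14]. In particular, Garcia-Saenz, Lu and Renaux-Petel [14] fixed the exponentially small coefficients by combining a reflection symmetry with the commutation relations.

In this Letter we treat running and mixing together. The idea of [14] survives the loss of scale invariance if the reflection is applied to the momentum. It then relates the modulus of the soft amplitude to the running of its phases, and gives the first correction to the envelope without solving for the corrected modes.

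The main results are the exact identity (9), the envelope (13), the bispectrum (14)–(15), and the consistency relation (17). They also correct the estimate of [3], since the Boltzmann factor is controlled by the soft momentum.

**Running parameters.** We set $H=1$, $N=\ln a$ and $\eta=-\tau=e^{-N}$. As in [3], the background is de Sitter space, and we keep the cubic self-coupling of the heavy field $\sigma$ at tree level:

$$
\frac{\mathscr L}{a^3}=-\tfrac12(\partial\varphi)^2-\tfrac12(\partial\sigma)^2-\tfrac12m^2(N)\sigma^2+\mu(N)\dot\varphi\sigma-\tfrac16\lambda\sigma^3 .\tag{1}
$$

Here $\varphi$ is the inflaton fluctuation. Outside the horizon, $\sigma$ oscillates with frequency $\nu=\sqrt{m^2+\mu^2-9/4}$ [15]. We assume $\nu,\mu>0$ and

$$
\Big|\frac{d^j\ln\nu}{dN^j}\Big|,\ \Big|\frac{d^j\ln\mu}{dN^j}\Big|\le K\gamma^j,\qquad j=1,2,3,\tag{2}
$$

with $\gamma$ small. This includes the tower-state model of [3], $m=m_*e^{\mp\gamma N}$ with $\gamma=\alpha\sqrt{2\epsilon}$, for every constant $\mu\ge3/2$. In particular it includes the benchmark $m_*=\mu=3$ of that paper.

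A mode $k$ exits the horizon at $N=t\equiv\ln k$. Functions of $k$ are built from $\nu(t)$ and $\mu(t)$, and a prime denotes $d/dN$ or $d/dt$. We consider all modes in a window $|t|\le L/\gamma$, across which the mass may change by any fixed factor.

The symbol $\delta$ denotes a positive exponent that can be made as small as desired by taking $\gamma$ small. The constants in our error terms depend on $K$, $L$, $\delta$, $\nu(0)$ and $\mu(0)$. They do not depend on $\gamma$ or on the momenta.

**The mixed system as a scattering problem.** Let $\pi_\varphi=a^3(\dot\varphi+\mu\sigma)$, and define $f=\eta\pi_\varphi/k$ and $g=\sigma/\eta$. The linear equations following from (1) become

$$
\partial_\eta^2f+k^2f=\frac{\mu k}{\eta}g,\qquad
\partial_\eta^2g+\Big(k^2+\frac{\nu^2+1/4}{\eta^2}\Big)g=\frac{\mu k}{\eta}f ,\tag{3}
$$

with $\varphi=(\eta\partial_\eta f-f)/k$. No derivative of $m$ or $\mu$ appears. The fields $f,g$ are canonical, with conjugate momenta $\partial_\tau f,\partial_\tau g$.

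The Bunch–Davies modes are $(2k)^{-1/2}Y_s$, $s=\pm$, where

$$
Y_s=\begin{pmatrix}f_s\\ g_s\end{pmatrix}\to\frac1{\sqrt2}\begin{pmatrix}1\\ s\end{pmatrix}\exp\Big(ik\eta+\frac{is}{2}\int_0^N\mu\,dN\Big),\qquad\eta\to\infty .\tag{4}
$$

To describe late times, let $U(N)$ solve $U''+\nu^2U=0$ exactly, with $U=(2\nu)^{-1/2}$ and $U'/U=-i\nu-\nu'/2\nu$ at $N=0$. As $x\equiv k\eta\to0$,

$$
f_s\to A_s(k),\qquad g_s=\sqrt{2x}\,\big[B_s(k)\,U+D_s(k)\,\bar U\big]+O(x^{1-\delta}).\tag{5}
$$

The appendix shows that $A_s,B_s,D_s$ exist, are analytic for $\operatorname{Im}k>0$, and are continuous up to real $k\neq0$. This does not require $m(N)$ or $\mu(N)$ to be analytic.

**Power spectrum and soft amplitude.** The power spectrum is $P_\zeta=P/(4\pi^2\dot\phi_0^2)$, where $P=\sum_s|A_s|^2$. At late times the operator $g$ takes the form $\sqrt\eta\,(Ub+\bar Ub^\dagger)$. The canonical commutators imply that $[b,b^\dagger]=1$ and that $b$ commutes with $f|_{\eta=0}$. Hence

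$$
\sum_s\big(|B_s|^2-|D_s|^2\big)=1,\qquad C\equiv\sum_s\bar A_sB_s=\sum_sA_s\bar D_s .\tag{6}
$$

The soft amplitude $C(k)$ measures the correlation between the frozen inflaton mode and the oscillating heavy field. It will carry the dependence of the signal on the soft momentum.

Equations (3) are real and invariant under $(k,f)\to(-k,-f)$. Continue $k$ to $-k$ through the upper half plane and compare the asymptotics (4). This gives $f_s(-k)=\overline{f_{-s}(k)}$ and $g_s(-k)=-\overline{g_{-s}(k)}$. In terms of the ratios

$$
\mathsf a_s=\frac{A_s(-k)}{A_s(k)},\qquad \mathsf b_s=\frac{B_s(-k)}{B_s(k)},
$$

we therefore have

$$
\bar A_{-s}=\mathsf a_sA_s,\qquad \bar D_{-s}=-i\,\mathsf b_sB_s .\tag{7}
$$

The second relation in (6) now reads $\sum_s(\mathsf a_{-s}+i\mathsf b_s)A_{-s}B_s=0$. Its solution is

$$
A_{-s}B_s=sT\,(\mathsf a_s+i\mathsf b_{-s}),\qquad C=iT\,(\mathsf a_-\mathsf b_--\mathsf a_+\mathsf b_+),\tag{8}
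$$

for some $T$. From (7), $|A_{-s}|^2=P|\mathsf a_s|/(|\mathsf a_+|+|\mathsf a_-|)$ and $|\mathsf a_+\mathsf a_-|=1$. The first relation in (6) then fixes $|T|$, and we obtain

$$
\frac{|C|^2}{P}=\frac{|\mathsf a_-\mathsf b_--\mathsf a_+\mathsf b_+|^2}{(|\mathsf a_+|+|\mathsf a_-|)\sum_s|\mathsf a_{-s}|\,|\mathsf a_s+i\mathsf b_{-s}|^2\,(1-|\mathsf b_s|^2)} .\tag{9}
$$

No expansion in $\gamma$ or $\mu$ has been made. All the denominators used here are nonzero at $\gamma=0$, and therefore also for small $\gamma$.

To evaluate (9) we need the known constant-parameter solution [9,12], which we mark with a hat and recall in the appendix. With $G_0=\Gamma(\frac34+\frac{i\nu}2)$ and $G_\pm=\Gamma(\frac34+\frac{i(\nu\pm\mu)}2)$,

$$
\hat P=\frac{|G_0|^4}{|G_+G_-|^2},\qquad
\hat C=2\sqrt{\frac\nu\pi}\;4^{i\nu}\,\Gamma(-2i\nu)\,\frac{|G_0|^2}{\bar G_+\bar G_-}\sinh\frac{\pi\mu}{2}.\tag{10}
$$

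We also need the two phases

$$
\begin{aligned}
\vartheta&\equiv\arg\hat C=\nu\ln4+\arg\big[\Gamma(-2i\nu)\,G_+G_-\big],\\
\chi&\equiv\arg\hat A_+=\tfrac\mu2\ln2+\arg\big[\Gamma(\tfrac{1+i\mu}2)\,\bar G_+G_-\big].
\end{aligned}\tag{11}
$$

The continuation $k\to-k$ is the shift $t\to t+i\pi$. Let $F$ stand for $A_s$ or $B_s$, with phase velocity $\Omega=s\mu/2$ or $\Omega=\nu+s\mu/2$ respectively. We show in the appendix that

$$
\ln\frac{F(-k)}{F(k)}=-\pi\Omega-\frac{i\pi^2}{2}\Omega'+i\pi(\ln\hat F)'+O(\gamma^2).\tag{12}
$$

The unknown first-order correction to $F$ itself cancels in this ratio. Inserting (12) into (9), with the algebra given in the appendix, yields

$$
\boxed{\;|C|^2=\frac{2P\sinh^2(\pi\tilde\mu/2)}{\sinh2\pi\omega}\left[1+\frac{\pi}{2\cosh\pi\nu}\Big(\ln\frac{\sinh^2(\pi\mu/2)}{P\cosh\pi\nu}\Big)'+O(\gamma^2)\right]\;}\tag{13}
$$

where

$$
\omega=\nu+\vartheta',\qquad\tilde\mu=\mu+2\chi' .
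$$

The prefactor $P$ is the full spectrum of the running theory. The quantity $\omega$ is the local frequency, $(\arg C)'=\omega+O(\gamma^2)$.

The shifts $\vartheta'$ and $\chi'$ are combinations of digamma functions, and they enter the exponents of (13). For example, Stirling's formula gives $\omega\simeq\nu-\nu'\ln2\nu$ when $\mu\ll1\ll\nu$. The Boltzmann factor is then set by the mass at the time when $k/a=2\nu$.

**The squeezed bispectrum.** Define $\mathcal G_k(\eta)=\sum_sA_s\bar g_s$. The mixed propagator is $\langle\varphi(0)\sigma(\tau)\rangle'=-\eta\,\mathcal G_k/2k^2$, where the prime on a correlator removes the momentum delta function. The triple-exchange diagram of [3], with all mixing insertions included, is

$$
(k_1k_2k_3)^2\langle\varphi^3\rangle'=-\frac\lambda4\,I,\qquad I=\operatorname{Im}\int_0^\infty\frac{d\eta}{\eta}\,\mathcal G_{k_1}\mathcal G_{k_2}\mathcal G_{k_3}.
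$$

Thus $I$ is the shape function up to normalization. We take $k_1=k_2$ and $\kappa=k_3/k_1\ll1$.

By (5) and (6), the soft leg outside the horizon is real at leading order, $\mathcal G_{k_3}\simeq2\sqrt{2k_3\eta}\operatorname{Re}(UC)$. Substituting this, and bounding the remainder as in the appendix, we find

$$
\begin{aligned}
I&=2\sqrt{2\kappa}\,\operatorname{Re}\big[C(k_3)\,\mathcal H(k_1)\big]+O(\kappa^{1-\delta}),\\
\mathcal H(k)&=\int_0^\infty\frac{dx}{\sqrt x}\,U\operatorname{Im}\mathcal G_k^2 .
\end{aligned}\tag{14}
$$

The two factors in (14) are exact in the running. At fixed $k_1$, the hard factor $\mathcal H$ is a single complex number. The signal along $k_3$ thus has envelope proportional to $\sqrt\kappa\,|C(k_3)|$ and frequency $\omega(k_3)$. Both are given by (13) up to $O(\gamma^2)$.

Expanding both factors to leading order gives the dependence on both scales:

$$
I=2\sqrt{2\kappa}\,\operatorname{Re}\Big[\hat C(t_3)\,\hat{\mathcal H}(t_1)\,e^{-i\int_{t_3}^{t_1}\nu\,dN}\Big]+O(\gamma\sqrt\kappa)+O(\kappa^{1-\delta}).\tag{15}
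$$

Here $\hat{\mathcal H}=(2\nu)^{-1/2}\int_0^\infty dx\,x^{-1/2+i\nu}\operatorname{Im}\hat{\mathcal G}^2$ is the hard factor at constant parameters. The errors do not grow with $\ln(k_1/k_3)$, even when it is of order $1/\gamma$. The phase agrees with that of [6] at weak mixing. For the tower-state mass it is elementary:

$$
\int_{t_3}^{t_1}\nu\,dN=\pm\frac1\gamma\Big[\nu+\frac{\nu_0}{2}\ln\frac{\nu-\nu_0}{\nu+\nu_0}\Big]_{\nu(t_1)}^{\nu(t_3)},\qquad\nu_0^2=\mu^2-\tfrac94 .\tag{16}
$$

We can now compare with the estimate in [3]. There the mass is evaluated at $\tau\simeq-\nu/2k_1$ in both the frequency and the factor $e^{-\pi\nu}$. At fixed $k_1$, that prescription gives a constant frequency and the usual power $\kappa^{1/2}$. In (15), both run with $k_3$. For $\mu\ll1\ll\nu$ one has $|\hat C|\simeq\pi\mu\,e^{-\pi\nu(t_3)}$, so the Boltzmann factor belongs to the soft mode. This comparison concerns the estimate in [3] and not its numerical results.

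For constant $\mu$, the envelope $\mathcal E$ of $I$ obeys a simple law. The appendix shows that $(\ln|C|)'=(\ln|\hat C|)'+O(\gamma^2)$, and (10) gives $|\hat C|^2=2\hat P\sinh^2(\pi\mu/2)/\sinh2\pi\nu$. Therefore

$$
\frac{\partial\ln\mathcal E}{\partial\ln k_3}\Big|_{k_1}=\frac12+\frac{\Delta n_s}{2}-\pi\coth(2\pi\omega)\,\frac{d\omega}{d\ln k_3}+O(\gamma^2),\tag{17}
$$

where $\Delta n_s=(\ln P)'$ is the tilt induced by the heavy field. The mass, the mixing, the coupling and the rate of running have all dropped out. For $m=\mu=3$ and $\gamma=0.05$, the term containing $d\omega/d\ln k_3$ has magnitude about $\pi\gamma m^2/\nu\approx0.36$, comparable to the usual exponent $1/2$.

A running mixing adds $\frac\pi2\mu'\coth\frac{\pi\mu}2$ to the right side of (17). The envelope therefore distinguishes a running mass from a running mixing, which the frequency alone cannot do.

Finally, suppose that $\mu$ is constant, $m^2>0$, and $|d\ln m/d\phi|\le\alpha/M_{\rm Pl}$. Since $\nu^2+9/4=m^2+\mu^2$, we have $|d\ln(\nu^2+9/4)|\le2|d\ln m|$. Between the horizon exits of any two scales $k_a$ and $k_b$,

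$$
|\Delta\phi|\ge\frac{M_{\rm Pl}}{2\alpha}\left|\ln\frac{\nu_a^2+9/4}{\nu_b^2+9/4}\right|,\qquad\nu=\omega+O(\gamma).\tag{18}
$$

This turns the indicator proposed in [3] into a lower bound on the excursion that holds at any mixing strength.

**Discussions.** Equations (13)–(15) give the running signal analytically in the strongly mixed regime that [3] treated numerically. They also cover a time-dependent mixing, which that paper left open. Because (14) is separable in the soft and hard momenta, it can serve as a template.

The results have several limits. They concern the squeezed limit of the $\sigma^3$ diagram and require $\nu>0$ throughout. The hard factor is evaluated only at leading order in the running, so the dependence on $k_1$ is less precise than the dependence on $k_3$. We have not computed the constants in the error terms.

We have also omitted slow-roll corrections to the background, as in [3]. They enter at order $\epsilon$ and $\dot\epsilon/H\epsilon$, and the observed tilt contains such a contribution in addition to $\Delta n_s$. Since $C$ is a property of the linear theory, we expect (13) to govern other cubic vertices as well, but we have not shown this here.

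## Appendix

**Bounds on the modes.** We use the standard construction of Jost solutions [16], with $\operatorname{Im}k\ge0$ and $t=\ln|k|$ in the window. The value of $\delta$ may increase by a fixed factor from line to line, and powers of $\ln|x|$ are absorbed into it.

By (2), $\nu^{\pm1}$ and $\mu$ are $O(e^{\delta|N-t|})$. The same holds for $U$ and $U'$, because the logarithmic derivative of $|U'|^2+\nu^2|U|^2$ is at most $2K\gamma$ in magnitude.

For $|x|\ge1$, let $X$ be the matrix exchanging $f$ and $g$, and let $\Pi$ project onto $g$. Write $Y_s=e^{ik\eta}EZ$ with the unitary matrix $E=\exp(\frac i2X\int_0^N\mu\,dN)$. The mixing term in (3) cancels, leaving

$$
\partial_\eta\big(e^{2ik\eta}E^2\partial_\eta Z\big)=-e^{2ik\eta}E^2MZ,\qquad M=E^{-1}\partial_\eta^2E+\frac{\nu^2+1/4}{\eta^2}E^{-1}\Pi E .
$$

With the boundary condition (4), this is the Volterra equation

$$
\begin{aligned}
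Z(\eta)&=Z(\infty)-\int_\eta^\infty d\eta_1\,\mathcal K(\eta,\eta_1)M(\eta_1)Z(\eta_1),\\
\mathcal K&=\int_\eta^{\eta_1}d\eta_2\,e^{2ik(\eta_1-\eta_2)}E^2(\eta_1)E^{-2}(\eta_2).
\end{aligned}\tag{A1}
$$

One integration by parts gives $\mathcal K=O(|k\eta_1|^\delta/|k|)$, while $M=O(|k\eta_1|^\delta/\eta_1^2)$. The kernel is integrable, so the iteration converges uniformly. Both $Z-Z(\infty)$ and $\partial_xZ$ are $O(|x|^{-1+\delta})$.

For $|x|\le1$ we vary constants. Write $f=A+xV$ with $\partial_xf=V$. Write $u\equiv g/\sqrt{2x}=BU+D\bar U$ with $u'=BU'+D\bar U'$. Using $U\bar U'-U'\bar U=i$, equations (3) become

$$
A'=x(\mu g-xf),\quad V'=xf-\mu g,\quad B'=i\bar US,\quad D'=-iUS,\tag{A2}
$$

where $S=\mu\sqrt{x/2}\,f-x^2u$. All coefficients of this linear system are $O(|x|^{1/2-\delta})$, which is integrable in $N$. Its iteration also converges uniformly, and this proves (5).

Every term of both iterations is analytic in $k$ for $\operatorname{Im}k>0$ and continuous up to the boundary. Hence so are $A_s,B_s,D_s$. For real $k$ we also obtain

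$$
\begin{aligned}
x\ge1:&\quad\mathcal G_k=e^{-ix}h_k,&&h_k=O(1),\quad x\partial_xh_k=O(x^\delta),\\
x\le1:&\quad\mathcal G_k=2\sqrt{2x}\operatorname{Re}(UC)+r_k,&&r_k,\ x\partial_xr_k=O(x^{1-\delta}).
\end{aligned}\tag{A3}
$$

**Expansion in the running.** We first show that $U$ stays adiabatic over the whole window. The function $w=(2\nu)^{-1/2}e^{-i\int_0^N\nu}$ obeys $w''+\nu^2w=Qw$, where $Q=\nu^{1/2}(\nu^{-1/2})''=O(\gamma^2)$ and $Q'=O(\gamma^3)$. Varying constants in $U=c_1w+c_2\bar w$ gives

$$
c_1'=-iQ\bar wU,\qquad c_2'=iQwU .
$$

Over a range $L/\gamma$, Grönwall's inequality gives $c_1=1+O(\gamma)$. Integrating the oscillating term in $c_2'$ by parts then gives $c_2=O(\gamma^2)$. Also $|c_1|^2-|c_2|^2=1$ and $c_{1,2}'=O(\gamma^2)$.

We may therefore impose the adiabatic data for $U$ at any point $t_0$ of the window. This changes $B_s$ by a $k$-independent phase and an $O(\gamma^2)$ term. The phase cancels in $\mathsf b_s$. We likewise start the integral in (4) at $t_0$.

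Let $p=(\nu,\mu)$ and consider the histories $p_\xi(N)=p(t_0+\xi(N-t_0))$ for $0\le\xi\le1$. They all satisfy (2). Each of the first two $\xi$-derivatives of the kernels in (A1) and (A2) brings a factor $O(\gamma e^{\delta|N-t_0|})$, which leaves them integrable. Thus, for $F=A_s$ or $B_s$,

$$
F=F|_{\xi=0}+\partial_\xi F|_{\xi=0}+O(\gamma^2).\tag{A4}
$$

This holds uniformly for $|\operatorname{Re}t-t_0|\le1$ and $0\le\operatorname{Im}t\le\pi$. Both terms are analytic inside this rectangle and continuous on it.

For real $t$, we can instead center the expansion at $t$ and rescale $k$ to one. The first-order term is linear in $p'$, so

$$
F(t)=e^{i\int_{t_0}^t\Omega}\big[\hat F(p(t))+p'(t)\cdot F_1(p(t))\big]+O(\gamma^2)
$$

for some smooth function $F_1$. Apply this formula to $p_\xi$ and expand in $\xi$. With $\Delta=t-t_0$, the two terms of (A4) add up to

$$
e^{i\Omega\Delta}\Big[\hat F+\tfrac i2\Omega'\Delta^2\hat F+\Delta\hat F'+p'\cdot F_1\Big],\tag{A5}
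$$

with all coefficients taken at $t_0$. This expression is entire in $\Delta$. It agrees with the analytic terms of (A4) on a boundary segment, and hence on the whole rectangle. Dividing its value at $\Delta=i\pi$ by its value at $\Delta=0$ removes $F_1$ to this order and proves (12).

The same estimates give $C=e^{i\int_0^t\nu}[\hat C+O(\gamma)]$. After rescaling $k$ to one, a $t$-derivative acts by shifting the history, and it can be expanded in the same way as the $\xi$-derivative. Together with $c_{1,2}'=O(\gamma^2)$, this gives

$$
(\ln C)'=i\nu+(\ln\hat C)'+O(\gamma^2).
$$

The imaginary part identifies $\omega$ as the local frequency. The real part, and its analogue $(\ln P)'=(\ln\hat P)'+O(\gamma^2)$, are used in (17).

**The constant-parameter solution.** We use the Laplace representation of [12] in our variables. Substitute $f\propto\int_1^\infty dz\,e^{ixz}\Phi(z)/(z^2-1)$ into (3), defining the endpoint $z=1$ by analytic continuation. The result is the Legendre equation

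$$
\partial_z\big[(z^2-1)\partial_z\Phi\big]+\Big(\nu^2+\frac14+\frac{\mu^2}{z^2-1}\Big)\Phi=0 .
$$

Matching the behavior at $z=1$ to (4) selects $\Phi_s=P^{-is\mu}_{-1/2+i\nu}$ and gives

$$
\begin{pmatrix}\hat f_s\\ \hat g_s\end{pmatrix}=is\,2^{is\mu}n_s\int_1^\infty dz\,e^{ixz}\,\Phi_s(z)\begin{pmatrix}\mu/(z^2-1)\\-x\end{pmatrix},
$$

$$
n_s=\frac{2^{is\mu/2}e^{\pi s\mu/4}}{\sqrt{2\pi}}\,\Gamma\Big(\frac{1+is\mu}2\Big).
$$

The value $\hat f_s(0)$ follows from the integral [17]

$$
\int_1^\infty\frac{P^q_l(z)\,dz}{z^2-1}=\frac{2^{q-1}\,\Gamma(-\frac q2)\,\Gamma(1+\frac l2)\,\Gamma(\frac{1-l}2)}{\Gamma(1-\frac q2)\,\Gamma(1+\frac{l-q}2)\,\Gamma(\frac{1-l-q}2)} .
$$

The small-$x$ behavior of $\hat g_s$ follows from the large-$z$ form

$$
\Phi_s\simeq\sum_\pm\frac{\Gamma(\pm i\nu)\,(2z)^{-1/2\pm i\nu}}{\sqrt\pi\,\Gamma(\frac12\pm i\nu+is\mu)} .
$$

With $U=x^{i\nu}/\sqrt{2\nu}$, we find

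$$
\begin{aligned}
\hat A_s&=\frac{n_s|G_0|^2}{\Gamma(\frac34+\frac{i(s\mu+\nu)}2)\,\Gamma(\frac34+\frac{i(s\mu-\nu)}2)},\\
\hat B_s&=s\,n_s\,e^{-i\pi/4+\pi\nu/2}\,2^{i(\nu+s\mu)}\frac{\sqrt{2\nu}\,\Gamma(-2i\nu)}{\Gamma(\frac12-i\nu+is\mu)} .
\end{aligned}
$$

Here $|n_s|^2=e^{\pi s\mu/2}/(2\cosh\frac{\pi\mu}2)$. The duplication and reflection formulas of the Gamma function give

$$
\begin{gathered}
|\hat A_s|^2=|n_s|^2\hat P,\qquad|\hat B_s|^2=|n_s|^2e^{\pi\nu}\frac{\cosh\pi(\nu-s\mu)}{\sinh2\pi\nu},\\
\overline{\hat A_s}\,\hat B_s=\hat C\,\frac{s\,(e^{\pi s\mu}-ie^{\pi\nu})}{2\sinh\pi\mu},
\end{gathered}\tag{A6}
$$

with $\hat P$ and $\hat C$ as in (10). Summing the first and last relations over $s$ confirms (10).

**Derivation of the envelope.** We have $\arg\hat A_s=s\chi$. By (A6), $\arg\hat B_s=\vartheta+s\chi+\arctan e^{\pi(s\mu-\nu)}$ up to a constant. Up to $O(\gamma^2)$, equation (12) then gives $|\mathsf a_s|=e^{-\pi s\tilde\mu/2}$ and $\mathsf b_s=\mathsf a_s\,e^{-\pi\omega+\rho_s+i\theta_s}$, where

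$$
\rho_s=\frac{\pi^2}{2}\frac{\nu'-s\mu'}{\cosh\pi(\nu-s\mu)},\qquad
\theta_s=\frac\pi2\Big(\ln\frac{\cosh\pi(\nu-s\mu)}{\hat P\sinh2\pi\nu}\Big)' .
$$

By (7), $\mathsf a_+$ and $\mathsf a_-$ have the same phase, which drops out of (9).

If $\rho_s=\theta_s=0$, the numerator of (9) is $4e^{-2\pi\omega}\sinh^2\pi\tilde\mu$ and the denominator is $4\cosh^2(\pi\tilde\mu/2)(1-e^{-4\pi\omega})$. Their ratio is $2\sinh^2(\pi\tilde\mu/2)/\sinh2\pi\omega$.

To first order in $\rho_s$ and $\theta_s$, the logarithm of the numerator changes by $\sum_s\rho_s(1-s\coth\pi\mu)$. Including the denominator, the logarithm of (9) changes by

$$
\sum_s\Big[\rho_s\big(\coth2\pi\nu-s\coth\pi\mu\big)+\theta_s\frac{\sinh\pi(\nu-s\mu/2)}{\cosh(\pi\mu/2)\sinh2\pi\nu}\Big].\tag{A7}
$$

Split $\theta_s$ into $\frac{\pi^2}2(\nu'-s\mu')\tanh\pi(\nu-s\mu)$ and a part independent of $s$. The second part contributes

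$$
-\frac{\pi}{2\cosh\pi\nu}\big(\ln[\hat P\sinh2\pi\nu]\big)' .
$$

For the other terms, set $n=\pi\nu$ and $h=\pi s\mu/2$, and use the identity $\cosh(n-h)-\sinh h\sinh(n-2h)=\cosh h\cosh(n-2h)$. They combine to

$$
-\frac{\pi^2}{2}\sum_s(\nu'-s\mu')\frac{\sinh(n-h)}{\sinh h\,\sinh2n}
=\frac{\pi^2}{2}\Big[\frac{\nu'}{\sinh\pi\nu}+\frac{\mu'\coth(\pi\mu/2)}{\cosh\pi\nu}\Big].
$$

Adding the two contributions and using $2\coth2n=\coth n+\tanh n$ gives the correction in (13).

**The squeezed limit.** Let $x=k_1\eta$, and extend the definition of $r_{k_3}$ in (A3) to all times. The remainder in (14) is $\operatorname{Im}\int dx\,x^{-1}\mathcal G_{k_1}^2r_{k_3}$. We bound it in three regions.

1. For $x\le1$, (A3) gives $\mathcal G_{k_1}=O(x^{1/2-\delta})$ and $r_{k_3}=O((\kappa x)^{1-\delta})$. The contribution is $O(\kappa^{1-\delta})$.
2. For $1\le x\le1/\kappa$, integrate $e^{-2ix}$ by parts. The boundary terms are $O(\kappa^{1-\delta})$. The remaining integral is bounded by a constant times $\int dx\,x^{-2+\delta}(\kappa x)^{1-\delta}=\kappa^{1-\delta}\ln(1/\kappa)$.
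3. For $x\ge1/\kappa$, treat the two terms of $r_{k_3}$ separately and integrate $e^{-i(2+\kappa)x}$ and $e^{-2ix}$ by parts. The boundary terms are $O(\kappa)$. The new integrands are $O(x^{-2+\delta})$ and $O(\kappa^{1/2}x^{-3/2+\delta})$, and both integrate to $O(\kappa^{1-\delta})$.

This proves (14). The same integration by parts shows that $I$ and $\mathcal H$ converge on the real time axis. Applied to the $\xi$-derivative of $\mathcal H$, it gives $\mathcal H=e^{-i\int_0^t\nu}[\hat{\mathcal H}+O(\gamma)]$, and (15) follows.

**An exactly solvable check.** Take $\nu$ constant and $\mu=\mu_kx^{-\gamma}$, and work to lowest order in $\mu$. The free massive mode is $g_0=\sqrt{-2ix/\pi}\,K_{i\nu}(-ix)$. Its late-time coefficients satisfy $\bar D_0=ie^{-\pi\nu}B_0$ and $|B_0|^2=(1-e^{-2\pi\nu})^{-1}$.

One insertion of the mixing gives $C=\frac i2(B_0\bar J-\bar D_0J)$, where

$$
J=\int_0^\infty\frac{dx}{x}\,\mu\,g_0e^{ix}=\mu_k\,e^{-i\pi\gamma/2}\,2^\gamma\,\frac{|\Gamma(\frac12-\gamma+i\nu)|^2}{\Gamma(1-\gamma)} .
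$$

Hence, to all orders in $\gamma$,

$$
|C|^2=\frac{|J|^2}{4}\,\frac{\cosh\pi\nu-\sin\pi\gamma}{\sinh\pi\nu}.
$$

Expanding in $\gamma$, with $\psi$ the digamma function,

$$
|C|^2=\frac{\pi^2\mu_k^2}{2\sinh2\pi\nu}\Big\{1+\gamma\Big[2\ln2+2\psi(\tfrac12)-4\operatorname{Re}\psi(\tfrac34+\tfrac{i\nu}2)+\frac{\pi}{\cosh\pi\nu}\Big]+O(\gamma^2)\Big\}.
$$

This agrees with (13). The first three terms in the square bracket come from $\tilde\mu$, and the last comes from the explicit correction.
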